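# Incomplete Learning Is Fragile: Vanishing Shocks and Optimal Bayesian Experimentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian who discounts the future may settle on a wrong action, and in a Gaussian linear regression this is known to happen with probability one. How much outside disturbance does that conclusion tolerate? This paper shows that shocks with finite, and arbitrarily small, total variance overturn it. Let the action tremble, or let news about costs arrive, with standard deviation of order $1/t$. Then, under every optimal policy, every regular limit action is almost surely a critical point of the true payoff, and hence the true optimum when payoffs are concave. This holds for every discount factor below one, any number of instruments, and any prior on smooth response functions with finite moments. With binary outcomes, the exact condition for this guarantee is that the sum of the standard deviations diverges. In the leading Gaussian regression, shocks of order $t^{-\rho}$ make learning at interior limits certain when $\rho\le1$ and impossible when $\rho>1$.

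## 1 Introduction

A standard lesson of the theory of experimentation is that a rational agent may never find out what it should do. An agent who chooses $x_t$ and observes
$$y_t=m(x_t,\theta)+\varepsilon_t$$
learns the level of the response $m$ at the point where its actions settle. To know whether that point is optimal it also needs the slope, and it may stop varying the action before the slope is revealed.

Rothschild (1974) made this point with finitely many actions. McLennan (1984), Easley and Kiefer (1988), and Kiefer and Nyarko (1989) studied it with a continuum; see also Harrison, Keskin and Zeevi (2012) and Loertscher and McLennan (2012). Kaji, Kandori and Yamamoto (2026a,b) recently gave the lesson its strongest form. In a Gaussian linear regression, regular parameters are learned with probability zero, both under smooth rules and under optimal policies for every discount factor below one. They leave open the effect of outside data and of naturally occurring variation. How much such variation is needed to restore learning?

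Regression theory suggests an answer. Add independent trembles of size $\sigma_t$ to a fixed action. The slope is then identified if and only if $\sum_t\sigma_t^2=\infty$. Trembles with finite total variance carry a finite amount of information, so one would expect incomplete learning to survive them.

I show that it does not. When the action is chosen optimally, what matters is the sum of the standard deviations,
$$\sum_t\sigma_t .$$
Trembles of size $\epsilon/t$ restore learning for every $\epsilon>0$. So does news of the same size about the marginal cost of the action, although such news says nothing about $\theta$. This second case needs no mistakes by the decision maker. An agent who estimates a fixed cost from one noisy invoice per period revises its estimate by an amount of order $1/t$. Any such uncertainty about costs, however small, eliminates incomplete learning at regular limits.

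The main theorem is general. The action may be a vector, outcomes may be binary or Gaussian, and the discount factor is any number in $[0,1)$. The prior may be finite, parametric or nonparametric, and it need not have a density. No smoothness of the policy or of the value function is assumed. Two converse theorems show that the threshold is sharp.

The reason is that optimal behavior amplifies small shocks. Kaji, Kandori and Yamamoto show that the gap between the current action and the uninformative one follows a multiplicative process that contracts along typical paths. The same process is nearly a martingale. A gap of size $\sigma$ therefore grows to a fixed size with probability at least of order $\sigma$, and in that event the agent runs a substantial experiment. The expected information from a shock is thus at least of first order in its size.

Earlier positive results rest on other forces. Aghion, Bolton, Harris and Jullien (1991) obtain adequate learning for smooth quasiconcave payoffs observed without noise, and in the absence of discounting. The pricing policies of den Boer and Zwart (2014) and Keskin and Zeevi (2014) force dispersion with infinite total variance. Kannan et al. (2018) and Bastani, Bayati and Khosravi (2021) use variation in covariates that never vanishes. Keller and Rady (1999) and Keskin and Zeevi (2018) let the unknown parameter move. Closest in spirit is the work of Schiffer and Sellke (2025), in which a planner controls disclosure so as to amplify a weak signal step by step. Here nobody designs the amplification.

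The proofs borrow several ideas. Shifting the action gap, and controlling it by fractional moments, come from Kaji, Kandori and Yamamoto (2026a). That contracting multiplicative recursions have heavy tails goes back to Kesten (1973). The Euler equation uses the likelihood-ratio derivative (Glynn, 1990), and one prediction bound uses an adaptive partition of the kind in Bubeck et al. (2011).

Section 2 gives the model and the examples. Section 3 states the results and explains the argument. Section 4 concludes, and the Appendix contains the proofs.

## 2 Model

Time is indexed by $t=0,1,\dots$. The action set $X\subset\mathbb R^d$ is compact and convex with nonempty interior. The unknown state $\theta$ is drawn from a prior $\mu$ on a standard Borel space.

### 2.1 Shocks, outcomes and payoffs

At date $t$ the decision maker chooses $a_t\in X$. The implemented action $x_t$ and the vector of marginal costs $c_t$ satisfy
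$$x_t=a_t+\sigma_t\xi_t,\qquad c_{t+1}=c_t+\tau_t\zeta_t .$$
The *trembles* $(\xi_t)$ and the *news* $(\zeta_t)$ are i.i.d. sequences in $\mathbb R^d$, independent of each other and of $\theta$, with mean zero and nonsingular covariances. Assume $|\xi_t|\le1$ and $E|\zeta_t|^4<\infty$. The vector $c_0$ and the scales $\sigma_t,\tau_t\ge0$ are deterministic, and either shock may be absent. Put $p_t=\sigma_t+\tau_t$. Throughout, total variance is finite:
$$\sum_t p_t^2<\infty .$$
In particular, $c_t$ converges to a limit $c_\infty$.

Let $O$ be a bounded open cube containing all points within distance $\sup_t\sigma_t$ of $X$. Given $\theta$, the shocks and the past, the outcome $y_t$ has mean $m(x_t,\theta)$. There are two cases.

- *Binary outcomes:* $y_t\in\{0,1\}$, and $m$ takes values in a compact subset of $(0,1)$.
- *Gaussian outcomes:* $y_t=m(x_t,\theta)+\varepsilon_t$ with $\varepsilon_t\sim N(0,1)$.

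The payoff at date $t$ is $U(x_t,y_t)-c_t\cdot x_t$. Let $G(x,m)$ be the expectation of $U(x,y)$ when the mean outcome is $m$. The following assumption is maintained.

**Assumption 1.** The function $m$ is jointly measurable and $C^\infty$ in $x\in\overline O$, and each norm $\|m(\cdot,\theta)\|_{C^k}$ has finite moments of all orders. The function $G$ is $C^\infty$, and each of its derivatives is bounded by a polynomial in $|m|$, uniformly in $x\in\overline O$.

The leading source of news is *cost estimation*. Suppose that the cost is a fixed vector with prior $N(c_0,\varsigma^2I/n_0)$, independent of $\theta$. Each period's realized cost is this vector plus independent $N(0,\varsigma^2I)$ noise. The posterior mean cost is then a process $c_t$ as above, with
$$\tau_t=\frac{\varsigma}{\sqrt{(n_0+t)(n_0+t+1)}} .\tag{1}$$

### 2.2 Optimal policies

The decision maker observes $(\xi_t,y_t,\zeta_t)$ at the end of date $t$. Let $\mathcal F_t$ be its information before choosing $a_t$, and let $E_t$ be the conditional expectation. The field $\mathcal F_0$ may contain an independent randomization device.

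Fix $\delta\in[0,1)$. A policy is *optimal* if, almost surely at every date, its continuation maximizes the conditional expected discounted payoff. For $\delta=0$ this is myopic optimization. Probabilities refer to the joint law of $\theta$ and the history, so almost-sure statements hold at $\mu$-almost every fixed $\theta$.

Suppress $\theta$ from the notation and write, for $t\le\infty$,
$$g(x)=G(x,m(x)),\qquad u_t(x)=g(x)-c_t\cdot x,\qquad \bar u_t(x)=E_tu_t(x).$$
Thus $u_\infty$ is the true long-run payoff and $\bar u_\infty$ is the perceived one.

**Definition 1 (Regular limits).** $\mathcal R$ is the event that $\bar u_\infty$ has a unique maximizer $x_\infty$ on $X$, that $x_\infty$ is interior, and that $\nabla^2\bar u_\infty(x_\infty)$ is negative definite.

### 2.3 Examples

**Example 1 (Advertising).** Let $d=1$, $m(x)=\alpha+\beta x$ and $U=y-x^2/2$, with Gaussian outcomes and a nondegenerate Gaussian prior. Write $b_t=E_t\beta$. Then $\mathcal R=\{b_\infty-c_\infty\in\operatorname{int}X\}$. If $b_0-c_0$ is interior, Chebyshev's inequality gives
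$$P(\mathcal R)\ge1-\frac{\operatorname{Var}(\beta-c_\infty)}{\operatorname{dist}(b_0-c_0,\partial X)^2}.$$
Without shocks, this is the leading example of Kaji, Kandori and Yamamoto (2026a,b), and $b_\infty\ne\beta$ almost surely.

**Example 2 (Two demand curves).** A customer buys at price $x$ with probability $\alpha_\theta-\beta_\theta x$, where $\theta\in\{1,2\}$ and $\beta_\theta>0$. Let $U=xy$ and $c_t\equiv0$, and let both monopoly prices be interior. This is the environment of McLennan (1984), in which the price can converge to the point where the two curves cross. Every perceived optimum lies between the two monopoly prices, so $P(\mathcal R)=1$.

**Example 3 (An unknown response surface).** Let $m$ be a Gaussian process on $\mathbb R^d$ with a squared-exponential kernel, let outcomes be Gaussian, and let $U=y-C(x)$ with $C$ smooth. Assumption 1 holds by Fernique's theorem.

## 3 Main Results

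### 3.1 Vanishing shocks restore learning

Put $L_T=\sqrt{\log T}$ if outcomes are Gaussian and $\delta>0$, and $L_T=1$ otherwise. The condition on the shocks is
$$\limsup_{T\to\infty}\ \frac1{L_T}\sum_{t\le T}p_t=\infty .\tag{D}$$
For binary outcomes, and for a myopic decision maker, (D) says that $\sum_tp_t=\infty$. In every case it holds if $p_t\ge\epsilon/t$ for large $t$, and hence under cost estimation (1). No monotonicity of $p_t$ is required. The proof of the following theorem is in Appendices A–C.

**Theorem 1 (Learning under vanishing shocks).** *Suppose that (D) holds. Under every optimal policy, almost surely on $\mathcal R$:*

1. *$x_t\to x_\infty$.*
2. *The limit is a critical point of the true payoff: $\nabla u_\infty(x_\infty)=0$.*
3. *If $G_m(x_\infty,m(x_\infty))\ne0$, the limiting posterior of $(m(x_\infty),\nabla m(x_\infty))$ is the point mass at its true value.*

**Corollary 2 (Concave payoffs and linear responses).** *Suppose that (D) holds and the policy is optimal.*

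1. *If $\nabla^2g$ is almost surely negative definite on $X$, then $x_t$ converges almost surely. Its limit is either a boundary point or the maximizer of $u_\infty$.*
2. *If $m(x)=\alpha+\beta\cdot x$, the posterior converges to the point mass at $(\alpha,\beta)$ almost surely on $\mathcal R\cap\{G_m(x_\infty,m(x_\infty))\ne0\}$.*

In Example 1, a firm that also estimates its cost learns $(\alpha,\beta)$ whenever its limit is interior. In Example 2, trembles with $\sum_t\sigma_t=\infty$ lead the seller to the true monopoly price with probability one, however impatient it is. In Example 3, a regular limit satisfies the true first-order condition in all $d$ directions.

To see the idea, take a myopic advertiser who knows the intercept, and let $w_t$ be the posterior variance of the slope. The uninformative action is zero, and the intended action $Y_t=b_t-c_t$ satisfies
$$Y_{t+1}\approx(1+w_t\varepsilon_t)Y_t+w_t\sigma_t\xi_t\varepsilon_t-\tau_t\zeta_t .$$
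Suppose that learning fails, so that $w_t$ stays away from zero. Then $Y_t$ is a martingale whose steps have size at least of order $|Y_t|+p_t$. When $Y_t$ is near zero, each shock can push it across zero, which raises $E|Y_t|$ by an amount of order $p_t$. The multiplicative term cannot undo this increase, because $|Y_t|$ is a submartingale. But $E|Y_t|$ is bounded, so $\sum_tp_t$ must be finite. Lemma B.1 makes this argument precise.

Two difficulties arise in general. First, under an arbitrary prior the uninformative action itself moves, possibly by much more than $p_t$. The proof corrects the gap by finitely many higher posterior moments, after which the remaining error is summable.

Second, a forward-looking agent experiments, and its experiments might offset the gap. The proof uses the agent's Euler equation, which requires no differentiability of the value function. Up to controlled errors this equation is linear. It implies that the agent can offset the gap today only if it expects comparably large deviations from the uninformative action soon afterwards.

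### 3.2 The threshold is sharp

For binary outcomes, condition (D) cannot be weakened at all. The proofs for this subsection are in Appendix D.

**Theorem 3 (Summable shocks).** *Let $d=1$, fix $\delta\in[0,1)$ and $\epsilon>0$, and suppose that $\sum_tp_t<\infty$. There is a problem with these shocks, binary outcomes, two states and strictly concave payoffs such that, under every optimal policy,*
$$P\bigl(\mathcal R,\ u_\infty'(x_\infty)\ne0\bigr)\ge1-\epsilon .$$

Thus, for each discount factor, a sequence of shocks guarantees the conclusion of Theorem 1 in all binary problems if and only if $\sum_tp_t=\infty$. In the Gaussian regression, the transition is between probability one and probability zero.

**Theorem 4 (A zero–one law).** *In Example 1, fix $\delta\in[0,1)$ and an optimal policy.*

1. *If $\liminf_t tp_t>0$, then almost surely on $\mathcal R$ the posterior converges to the point mass at $(\alpha,\beta)$, and $x_\infty$ is optimal.*
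2. *If $p_t=O(t^{-\rho})$ for some $\rho>1$, then almost surely on $\mathcal R$ we have $b_\infty\ne\beta$, and $x_\infty$ is not optimal.*

The critical rate $1/t$ is the rate at which a Bayesian revises the estimate in (1). Estimating one more cost parameter is therefore just enough to move the probability of learning, given $\mathcal R$, from zero to one.

## 4 Conclusion

With a continuum of actions and smooth payoffs, an incorrect interior limit can persist only if the environment becomes quiet very quickly. Trembles or cost news of order $1/t$ rule it out, for every prior and discount factor considered here. The shocks themselves carry little or no information about the response function. The information comes from the decision maker's optimal reactions to them.

The results have limits. They give no rate of learning, and learning driven by rare amplifications may be very slow. They do not cover boundary or degenerate limits, and without concavity a critical point need not be a global optimum. For Gaussian outcomes the critical exponent is determined, but I do not know whether the factor $\sqrt{\log T}$ in (D) can be removed when $\delta>0$.

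## Appendix A. Posterior foundations

Fix an optimal policy. The letters $C$ and $\kappa$ denote large and small positive constants. They, and the constants in $O(\cdot)$, do not depend on the date or the history.

Let $E'_t$ condition on $\mathcal F_t$ and $\xi_t$. This extra conditioning does not change the posterior of $\theta$. Put $\eta_t=y_t-E_t'y_t$. Let $\chi(m)$ be the outcome variance, which is $m(1-m)$ or $1$.

Put $J=d+3$. Let $\Phi$ list all products of at most $J+1$ factors taken from $1/\chi(m)$, $m$, $g$, and the first and second partial derivatives of $m$ and $g$. Regard $\Phi$ as a random element of a Sobolev Hilbert space on $O$ that embeds in $C^5(\overline O)$. Then $N=1+\|\Phi\|$ has all moments. Fix $q\ge3$ such that the derivatives of $G$ of order at most $J+1$ are $O((1+|m|)^{q-1})$.

The *posterior state* is
$$S_t=\bigl(E_t\Phi,\ c_t,\ E_tN^{q+J}\bigr).$$
It is an $L^4$-bounded martingale in a separable Hilbert space $\mathbb H$. It therefore converges almost surely to $S_\infty$. With $\Delta S_t=S_{t+1}-S_t$, Burkholder's square-function inequality gives
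$$\sum_tE\bigl(\|\Delta S_t\|^2+\|\Delta S_t\|^4\bigr)<\infty .\tag{A.1}$$

### A.1 Two global bounds

**Lemma A.1 (Cost of experimentation).** *Let $\lambda_t=\max_X\bar u_t-\bar u_t(a_t)$. Then $\sum_tE\lambda_t<\infty$.*

*Proof.* The process $M_t=\max_X\bar u_t$ is a submartingale with bounded expectation. A tremble has mean zero, so it changes the expected payoff at date $t$ by $O(\sigma_t^2E_tN)$. Compare the optimal policy with choosing a maximizer of $\bar u_t$ forever from date $t$. Since $\bar u_t(x)$ is a martingale for each $x$,
$$\lambda_t\le\sum_{s\ge0}\delta^sE_t\lambda_{t+s}\le\sum_{s\ge0}\delta^s\bigl(E_tM_{t+s}-M_t+C\sigma_{t+s}^2E_tN\bigr).$$
Take expectations and sum over $t$, using $\sum_t(EM_{t+s}-EM_t)\le Cs$. ∎

**Lemma A.2 (Prediction).** *There are predictors $\pi_t$, measurable with respect to $\mathcal F_t$ and $\xi_t$, such that $\sum_tE[N^q|m(x_t)-\pi_t|^J]<\infty$.*

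*Proof.* Give each dyadic subcube of $O$ of level $k\ge0$ a capacity of $4^k$ dates. Assign date $t$ to the coarsest cube that contains $x_t$ and is not yet full. If its level is $k\ge1$, its parent is full, and we let $\pi_t$ be the mean of the $4^{k-1}$ outcomes assigned to the parent. Put $\pi_0=0$.

At level $k\ge1$ we have $|m(x_t)-\pi_t|\le CN2^{-k}+|\bar\varepsilon|$. Here $\bar\varepsilon$ is $4^{1-k}$ times the sum of $y_i-m(x_i)$ over all dates $i$ assigned to the parent. Each assignment precedes its outcome. Given $\theta$, this sum is therefore a martingale with at most $4^{k-1}$ nonzero increments, each conditionally sub-Gaussian. Hence $E[|\bar\varepsilon|^J\mid\theta]\le C2^{-kJ}$ for each parent cube.

Level $k$ has $2^{kd}$ cubes, each holding at most $4^k$ dates. The sum in the lemma is thus at most $CE[N^{q+J}]\sum_k2^{k(d+2-J)}<\infty$. ∎

### A.2 Local coordinates

Each $S\in\mathbb H$ defines a perceived payoff $\bar u$ through its $g$ and $c$ coordinates. Call $S^0$ *regular* if this payoff has a unique maximizer $\hat x$ on $X$, the maximizer is interior, $H=-\nabla^2\bar u(\hat x)$ is positive definite, and $\bar\chi=\chi(\bar m)>0$. Here $\bar m$ is the $m$ coordinate evaluated at $\hat x$. On $\mathcal R$, the state $S_\infty$ is regular.

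Near a regular state, the implicit function theorem makes $\hat x$ and $H$ twice continuously differentiable in $S$. Moreover $\bar u(\hat x)-\bar u(x)\ge\kappa|x-\hat x|^2$ for $x\in X$.

From now on, a function written without its argument is evaluated at the current $\hat x$. A tilde denotes centering at the current posterior mean. Define
$$K_j=E_t[\widetilde{\nabla g}\,\tilde m^j],\qquad k_j=H^{-1}K_j,\qquad B=E_t[\widetilde{\nabla g}\,\widetilde{\nabla m}^\top],\qquad\Lambda=H^{-1}B$$
for $0\le j\le J$. The entries of $K_j$ and $B$ are polynomials in coordinates of $S_t$ evaluated at $\hat x$. All four quantities therefore extend to $C^2$ functions of $S$ near $S^0$.

Fix a regular $S^0$. Choose $r>0$ so small that, on the ball of radius $3r$ about $S^0$, the finitely many functions of the state used below have bounded derivatives up to order two. Extend each to $\mathbb H$ by a smooth cutoff that equals one on the ball of radius $2r$. For such a function $F$, write $F_t=F(S_t)$ and $dF_t=F'(S_t)\Delta S_t$. Then $F_t$ is bounded, $E_t\,dF_t=0$, and at every history
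$$F_{t+1}=F_t+dF_t+O(\|\Delta S_t\|^2).\tag{A.2}$$

Let $I_t$ be the indicator of $\|S_t-S^0\|<2r$. When $I_t=1$, both $E_tN^{q+J}$ and $E_t\eta_t^2$ are bounded. Put $e_t=a_t-\hat x_t$. For $t\ge1$, define the error terms
$$z_t=\|\Delta S_{t-1}\|^2+E_t\|\Delta S_t\|^2+p_t^2+I_t\bigl(|e_t|^2+E_t[N^q|\tilde m|^J]\bigr),$$
$$\omega_t=z_t+\sum_{s\ge1}\delta^{s/2}E_t[(1+|\eta_t|)z_{t+s}].$$

**Lemma A.3 (Error bounds).** *We have $\sum_tE(z_t+z_t^2)<\infty$ and $\sum_{t\le T}E\omega_t\le CL_T$ for $T\ge3$. The second bound persists if $z$ is replaced by any nonnegative sequence that satisfies the first.*

*Proof.* Lemma A.1 gives $\sum_tE[I_t|e_t|^2]<\infty$. When $I_t=1$, use
$$|\tilde m|\le|m-\pi_t|+E'_t|m-\pi_t|,\qquad|m-\pi_t|\le|m(x_t)-\pi_t|+CN(|e_t|+\sigma_t)$$
and Jensen's inequality to obtain
$$E_t[N^q|\tilde m|^J]\le CE_t[N^q|m(x_t)-\pi_t|^J]+C(|e_t|^2+\sigma_t^2).$$
The term of $z_t$ that carries $I_t$ is also bounded. The first claim now follows from (A.1) and Lemma A.2.

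The second claim is immediate if $\delta=0$ or outcomes are binary. For Gaussian outcomes, $\eta_t=\varepsilon_t+n_t$ with $n_t=m(x_t)-E'_tm(x_t)$. Lemma A.2 gives $\sum_tE|n_t|^J<\infty$. With $L=\sqrt{2\log T}$ and any $z\ge0$,
$$|\eta_t|z\le(L+1)z+z^2+2(|\varepsilon_t|-L)_+^2+2|n_t|^J .$$
Since $E(|\varepsilon_t|-L)_+^2\le C/T$, summing proves the claim. ∎

Call $\phi$ *admissible* if it is a linear combination of a constant and of entries of $\Phi$ evaluated at $\hat x_t$, with bounded $\mathcal F_t$-measurable coefficients. Write $\Delta[\phi]=E_{t+1}\phi-E_t\phi$. Then $E'_t(\eta_t\Delta[\phi])$ is the posterior covariance of $\phi$ and $m(x_t)$. When $I_t=1$, Taylor's theorem therefore gives
$$E'_t(\eta_t\Delta[\phi])=E_t[\phi\tilde m]+E_t[\phi\widetilde{\nabla m}^\top](e_t+\sigma_t\xi_t)+O(|e_t|^2+\sigma_t^2).\tag{A.3}$$

**Lemma A.4 (Small covariances).** *When $I_t=1$, every admissible $\phi$ satisfies $E_t[\phi\tilde m]=O(\sqrt{z_t})$. In particular, $k_j=O(\sqrt{z_t})$. Moreover $k_J=O(z_t)$, and*
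$$B=G_m(\hat x,\bar m)\operatorname{Var}_t(\nabla m)+O(\sqrt{z_t}),\tag{A.4}$$
$$E_t\Bigl[\frac{y-m}{\chi(m)}\nabla m\,\widetilde{\nabla g}^\top\Bigr]=\frac{y-\bar m}{\bar\chi}B+O\bigl((1+|y|)\sqrt{z_t}\bigr)\quad\text{for each fixed }y\in\mathbb R.\tag{A.5}$$

*Proof.* Average (A.3) over $\xi_t$, and bound the left side by Cauchy–Schwarz using $|\Delta[\phi]|\le C\|\Delta S_t\|$. This gives the first claim. The bound on $k_J$ follows from the definition of $z_t$.

Next let $f$ be an entry of $G_x(\hat x,\cdot)$, or $G_m(\hat x,\cdot)$, or $1/\chi$. Let $\phi$ be a product of at most two first derivatives of $m$ or $g$, centered or not. Expand $f(m)-f(\bar m)$ in powers of $\tilde m$ up to order $J-1$. Each $E_t[\phi\tilde m^j]$ with $1\le j<J$ is $O(\sqrt{z_t})$ by the first claim. The remainder contributes $O(E_t[N^q|\tilde m|^J])=O(\min\{1,z_t\})$. Thus
$$E_t[\phi f(m)]=f(\bar m)E_t\phi+O(\sqrt{z_t}).$$
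Since $\nabla g=G_x+G_m\nabla m$, this proves (A.4), and hence $B^\top=B+O(\sqrt{z_t})$. For (A.5), write $y-m=(y-\bar m)-\tilde m$. Apply the last display to the first term and the first claim to the second. ∎

## Appendix B. The amplification lemma

The following lemma is a discrete local-time estimate in the spirit of Tanaka's formula.

**Lemma B.1 (Amplification).** *Let $(Y_t)$ be adapted and $\mathbb R^d$-valued, with $|Y_t|\le b$ and $Y_{t+1}=Y_t+Z_t+r_t$, where $E_tZ_t=0$. Let $\Gamma_t\in\mathcal F_t$ be decreasing events, let $p_t\ge0$ be deterministic, and let $\kappa\in(0,1]$. Suppose that, for some adapted $\omega_t\ge0$,*
$$E_t|Z_t|\ge\kappa(|Y_t|+p_t)-\omega_t\quad\text{on }\Gamma_t .$$
*Then, with $C$ depending only on $d$ and $\kappa$,*
$$P(\Gamma_T)\sum_{t\le T}p_t\le C\Bigl(b+\sum_{t\le T}E(|r_t|+\omega_t)\Bigr).$$

*Proof.* Assume that some $p_t$ with $t\le T$ is positive. For $\epsilon\in(0,1)$ chosen below, put
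$$s_t=\max_{0\le i\le T}p_ie^{-\epsilon|t-i|}.$$
Then $s_t\ge p_t$ for $t\le T$, $|\log(s_t/s_{t-1})|\le\epsilon$, and $\sum_{t=0}^Ts_t\le C_\epsilon\sum_{t=0}^Tp_t$.

Let $\phi_s$ be the even convex function with $\phi_s(0)=0$ and
$$\phi_s''(y)=s^{1/2}(s+|y|)^{-3/2}.$$
Then $|\phi'_s|\le2$ and $\phi_s(y)=s\phi_1(y/s)$. For $z\ge0$,
$$z\phi_1'(z)-\phi_1(z)=\int_0^zw(1+w)^{-3/2}dw\le2z^2(1+z)^{-3/2}.$$
Consequently $|s\,\partial_s\phi_s(y)|\le2y^2\phi_s''(y)$. Also $|s\,\partial_s\log\phi_s''(y)|\le1$.

Put $F_s(y)=\sum_i\phi_s(y_i)$ and $\Theta_t=(|Y_t|+p_t)^2\phi''_{s_t}(|Y_t|)$. For $0\le p\le s$, the function $(y+p)^2\phi_s''(y)$ increases in $y\ge0$. It follows that
$$\Theta_t\ge p_t^2/s_t,\qquad|F_{s_t}(Y_t)-F_{s_{t-1}}(Y_t)|\le6d\epsilon\,\Theta_t .\tag{B.1}$$

If a real variable $Z$ has mean zero and $E|Z|=2h$, then
$$E\phi_s(y+Z)-\phi_s(y)\ge\phi_s(y+h)+\phi_s(y-h)-2\phi_s(y).$$
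To see this, subtract the tangent at $y$ and apply Jensen's inequality to $Z^+$ and $Z^-$ separately. The right side is increasing and 4-Lipschitz in $h$, and it is at least $h^2\phi_s''(|y|+h)$.

On $\Gamma_t$, put $h=\kappa(|Y_t|+p_t)/(2d)$. Some coordinate of $Z_t$ has conditional mean absolute value at least $2h-\omega_t$. The other coordinates contribute nonnegative amounts by convexity. Since $h\le|Y_t|+s_t$,
$$E_tF_{s_t}(Y_{t+1})-F_{s_t}(Y_t)\ge\frac{\kappa^2}{12d^2}\Theta_t-2\omega_t-2dE_t|r_t| .$$
Take $\epsilon=\kappa^2/(144d^3)$. By (B.1), on $\Gamma_t$,
$$E_tF_{s_t}(Y_{t+1})-F_{s_{t-1}}(Y_t)\ge\frac{\kappa^2}{24d^2}\frac{p_t^2}{s_t}-2\omega_t-2dE_t|r_t| .$$

Multiply by the indicator of $\Gamma_t$, take expectations, and sum over $t\le T$. The left side telescopes up to the first failure of $\Gamma_t$, so it is at most $2db$. Finally, Cauchy–Schwarz gives $\sum p_t^2/s_t\ge(\sum p_t)^2/\sum s_t\ge C_\epsilon^{-1}\sum p_t$. ∎

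## Appendix C. Proof of learning

### Proof of Theorem 1

**Step 1: reduction.** By Lemma A.1, $\lambda_t\to0$ almost surely, and $\bar u_t\to\bar u_\infty$ uniformly. So $x_t$ converges to the maximizer of $\bar u_\infty$ whenever that maximizer is unique. This proves part 1.

Countably many balls of the form $\{\|S-S^0\|<r\}$ cover the regular states. For each of them, $z_t\to0$ almost surely. Let $t\to\infty$ in Lemma A.4, with $\phi=m$ in its first claim. Almost surely on $\mathcal R$,
$$\operatorname{Var}_\infty(m(x_\infty))=0,\qquad B_\infty=G_m(x_\infty,m(x_\infty))\operatorname{Var}_\infty(\nabla m(x_\infty)).$$

It suffices to prove that $B_\infty=0$. Part 3 then follows. Moreover $\nabla g(x_\infty)=G_x+G_m\nabla m$ then has zero limiting variance, whether or not $G_m$ vanishes. Hence $\nabla u_\infty(x_\infty)=\nabla\bar u_\infty(x_\infty)=0$, which is part 2.

The matrix $\Lambda_\infty=H_\infty^{-1}B_\infty$ is similar to a symmetric matrix. If $B_\infty\ne0$, it therefore has a nonzero eigenvalue. So fix a regular $S^0$ at which $\Lambda$ has a nonzero eigenvalue, a sufficiently small $r$, and a date $t_0\ge1$. Put
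$$\Gamma_t=\{\|S_i-S^0\|<r\text{ for }t_0\le i\le t\},\qquad\Gamma_\infty=\bigcap_t\Gamma_t .$$
By another countable cover, it is enough to show that $P(\Gamma_\infty)=0$.

Take a contour, symmetric under conjugation, that encloses the nonzero eigenvalues of $\Lambda(S^0)$ but not zero. Let $\Pi(S)$ be the Riesz projection of $\Lambda(S)$ for this contour. For small $r$, the matrix $\Pi$ is real, nonzero and $C^2$ in $S$, and it commutes with $\Lambda$. On its range, $\Lambda$ has a bounded $C^2$ inverse, denoted $\Lambda^{-1}$.

**Step 2: the shifted gap.** Let $I_t=1$. Differentiating the first-order condition $E_t\nabla g=c_t$ and the definition of $K_j$ gives
$$d\hat x=H^{-1}\bigl(\Delta[\nabla g]-\tau_t\zeta_t\bigr),$$
$$dK_j=\Delta[\widetilde{\nabla g}\,\tilde m^j]-E_t[\tilde m^j]\,\Delta[\nabla g]-jK_{j-1}\Delta[m]+E_t\bigl[\widetilde{\nabla^2g}\,\tilde m^j+j\,\widetilde{\nabla g}\,\widetilde{\nabla m}^\top\tilde m^{j-1}\bigr]d\hat x .$$
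Inside $\Delta[\cdot]$, the centering and the evaluation point are those of date $t$. Since $K_0=0$, Lemma A.4 yields, for $1\le j<J$,
$$dk_j=H^{-1}\Delta[\widetilde{\nabla g}\,\tilde m^j]+\mathbf 1_{\{j=1\}}\Lambda\,d\hat x+O(\sqrt{z_t})\Delta S_t .\tag{C.1}$$
The last term is an $\mathcal F_t$-measurable linear map of norm $O(\sqrt{z_t})$ applied to $\Delta S_t$. If $k_j$ is multiplied by a $C^2$ matrix function of the state, differentiating that matrix adds only a term of the same kind.

Write $\simeq$ for equality up to a remainder $R$ with $E_t|R|\le Cz_t$. By (A.3), (C.1) and Lemma A.4,
$$\begin{aligned}
E'_t[\eta_t\,d\hat x]&\simeq k_1+\Lambda(e_t+\sigma_t\xi_t),\\
E'_t[\eta_t\,dk_1]&\simeq k_2+\Lambda\bigl(k_1+\Lambda(e_t+\sigma_t\xi_t)\bigr),\\
E'_t[\eta_t\,dk_j]&\simeq k_{j+1}\quad(2\le j<J),\qquad k_J\simeq0 .
\end{aligned}\tag{C.2}$$

Define matrix functions of the state by $P_1=\Pi$, $Q_1=0$, and, for $2\le j<J$,
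$$Q_j=\frac{\delta}{(1-\delta)\bar\chi}\,(P_{j-1}+\Lambda Q_{j-1}),\qquad P_j=\Lambda^{-1}P_{j-1}-\Lambda Q_j .\tag{C.3}$$
Their ranges lie in that of $\Pi$. Put
$$Y=\sum_{j=1}^{J-1}P_jk_j,\qquad W=\sum_{j=2}^{J-1}Q_jk_j,\qquad D_t=I_t\bigl(Y_t+\Lambda_t(\Pi_te_t+W_t)\bigr),$$
with $Y$ and $W$ extended by the cutoff. Thus $Y$ is the shifted gap of the myopic action, and $D$ is that of the chosen action. Since $P_{j-1}=\Lambda(P_j+\Lambda Q_j)$, equation (C.2) gives
$$E'_t[\eta_t\,dY_t]\simeq\Lambda D_t+\sigma_t\Lambda^2\Pi\xi_t .\tag{C.4}$$

**Step 3: the size of the steps.** Put $v_t=E_t|dY_t|$. I claim that, when $I_t=1$,
$$E_t[\eta_t^2|dY_t|]\le C(v_t+z_t),\qquad|D_t|+p_t\le C(v_t+z_t).\tag{C.5}$$

Write $dY_t=\Delta[\psi]+\tau_tA\zeta_t$. Here $\psi$ is the image of $\Phi$ under the derivative of $Y$ in the first block of the state, so $|\psi|\le CN$. By (C.1), $A=-\Pi\Lambda H^{-1}+O(\sqrt{z_t})$. Given $\mathcal F_t$, the variable $\zeta_t$ is independent of $(\eta_t,\Delta[\psi])$, and both summands of $dY_t$ have mean zero. Therefore
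$$v_t\ge E_t|\Delta[\psi]|,\qquad v_t\ge\tau_tE_t|A\zeta_t|\ge\kappa\tau_t-Cz_t .\tag{C.6}$$

The first bound in (C.5) is trivial for binary outcomes. For Gaussian outcomes, condition on $\xi_t$. Let $\varphi$ be the standard normal density, let $n=m(x_t)-E'_tm(x_t)$, and let $f$ be the conditional density of $\eta_t$. Bayes' rule and Taylor's theorem in $n$ give
$$\Delta[\psi]\,f(\eta)=E'_t[\tilde\psi\,\varphi(\eta-n)]=\varphi(\eta)\mathsf P(\eta)+\mathsf R(\eta),$$
where $\mathsf P$ is a vector polynomial of degree less than $J$ and
$$\int(1+\eta^2)|\mathsf R(\eta)|\,d\eta\le CE'_t[N(1+n^2)|n|^J]\le Cz_t .$$
The last inequality uses $|n|\le CN$ and $|n|\le|\tilde m|+CN(|e_t|+\sigma_t)$. All norms on polynomials of degree less than $J$ are equivalent, so $\int\eta^2\varphi|\mathsf P|\le C\int\varphi|\mathsf P|$. Hence $E_t[\eta_t^2|\Delta[\psi]|]\le C(E_t|\Delta[\psi]|+z_t)$. Together with (C.6) and the independence of $\zeta_t$, this proves the first bound.

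That bound and (C.4) give $E_t|\Lambda D_t+\sigma_t\Lambda^2\Pi\xi_t|\le C(v_t+z_t)$. The left side is at least $\max\{|\Lambda D_t|,\tfrac12\sigma_tE_t|\Lambda^2\Pi\xi_t|\}\ge\kappa(|D_t|+\sigma_t)$. With (C.6), this proves the second bound.

**Step 4: the Euler equation.** I claim that, on $\Gamma_t$,
$$e_t=\bar\chi^{-1}\Lambda\sum_{s\ge1}\delta^sE_t[\eta_ta_{t+s}]+O(\omega_t).\tag{C.7}$$
Both displayed terms are bounded. If $a_t\in\partial X$, then $z_t\ge|e_t|^2\ge\kappa$ and there is nothing to prove. So let $a_t$ be interior.

Consider choosing $a_t+h$ and afterwards using the original decision rules as functions of the observed shocks and outcomes. This multiplies the law of the continuation by the likelihood ratio of $y_t$ under $m(x_t+h)$ and $m(x_t)$. Given $\theta$, $\xi_t$ and $y_t$, the expected continuation payoff is $O(N)$. The density of $y_t$ is continuously differentiable in $h$ in the $L^1$ norm, with derivative $O(N)$. We may therefore differentiate at $h=0$, and optimality gives
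$$0=E_t\nabla\bar u_t(x_t)+\sum_{s\ge1}\delta^sE_t[\ell_t\,u_{t+s}(x_{t+s})],\qquad\ell_t=\frac{y_t-m(x_t)}{\chi(m(x_t))}\nabla m(x_t).\tag{C.8}$$
The first term is $-He_t+O(z_t)$. The score $\ell_t$ has mean zero given $\mathcal F_t$, $\theta$, $\xi_t$ and all the news. So we may subtract $u_{t+s}(x_t)$ from $u_{t+s}(x_{t+s})$ in (C.8).

Put $\varrho=\|S_{t+s}-S_t\|$ and $w=x_{t+s}-x_t$. The vector $w$ is bounded, and
$$|w|^2\le C(\varrho^2+z_t+z_{t+s}),\qquad\varrho^2\le s\sum_{i=1}^sz_{t+i}.\tag{C.9}$$
The first inequality holds when $I_{t+s}=1$ because $\hat x$ is Lipschitz. It holds when $I_{t+s}=0$ because then $\varrho\ge r$.

Let $M_i$ be the integral of $\ell_t(\nabla g(x_t)-c_i)^\top$ against the date-$i$ posterior of $\theta$, with $x_t$ and $y_t$ held fixed. We have $|\ell_t|\le C(1+|\eta_t|)N$ and $E_{t+s}N^2\le C+\varrho$. Taylor's theorem therefore gives
$$E'_{t+s}\bigl[\ell_t\bigl(u_{t+s}(x_{t+s})-u_{t+s}(x_t)\bigr)\bigr]=M_{t+s}w+O\bigl((1+|\eta_t|)(1+\varrho)|w|^2\bigr).$$
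The matrix $M_i$ is a polynomial of degree two in $S_i$, so $|M_{t+s}-M_t|\le C(1+|\eta_t|)(\varrho+\varrho^2)$. Replacing $x_t$ by $\hat x_t$ in $M_t$, and using $c_t=E_t\nabla g$ and (A.5), gives
$$M_t=\eta_tB/\bar\chi+O\bigl((1+|\eta_t|)\sqrt{z_t}\bigr).$$
Since $E_t[\eta_tw]=E_t[\eta_ta_{t+s}]$, the $s$th expectation in (C.8) equals
$$\bar\chi^{-1}B\,E_t[\eta_ta_{t+s}]+O\bigl(E_t[(1+|\eta_t|)(\varrho^2+z_t+z_{t+s})]\bigr).$$
By (C.9), these errors, summed with weights $\delta^s$, are $O(\omega_t)$. This proves (C.7).

**Step 5: the Euler equation for the gap.** Work on $\Gamma_t$, with $\Lambda$ and $\Pi$ evaluated at date $t$. The definition of $D$ gives
$$\Lambda\Pi a_{t+s}=D_{t+s}+\bigl(\Lambda\Pi\hat x_{t+s}-Y_{t+s}-\Lambda W_{t+s}\bigr)+O(\varrho^2+z_{t+s}).$$
Indeed, if $I_{t+s}=1$, moving the coefficients from date $t+s$ to date $t$ costs $O(\varrho\sqrt{z_{t+s}})$. Otherwise all terms are bounded and $\varrho\ge r$.

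By (A.2), each $F\in\{\hat x,Y,W\}$ satisfies
$$E_t[\eta_tF_{t+s}]=E_t[\eta_t\,dF_t]+O\Bigl(\sum_{i=1}^sE_t[|\eta_t|z_{t+i}]\Bigr).$$
By (C.2),
$$E_t\bigl[\eta_t(\Lambda\Pi\,d\hat x_t-dY_t-\Lambda\,dW_t)\bigr]=-\sum_{j=2}^{J-1}(P_{j-1}+\Lambda Q_{j-1})k_j+O(z_t).$$
Apply $\Pi$ to (C.7) and substitute. By (C.3), the last display contributes $-W_t$ up to $O(z_t)$. Hence
$$\Pi e_t+W_t=\bar\chi^{-1}\sum_{s\ge1}\delta^sE_t[\eta_tD_{t+s}]+O(\omega_t).$$
Now $Y_t=D_t-\Lambda(\Pi e_t+W_t)$. The bound on $|D|$ in (C.5) holds at every history, because $D_i=0$ when $I_i=0$. Therefore, on $\Gamma_t$,
$$|Y_t|+p_t\le Cv_t+C\sum_{s\ge1}\delta^sE_t[|\eta_t|v_{t+s}]+C\omega_t .\tag{C.10}$$

**Step 6: conclusion.** Put $l_t=E_t|Y_t+dY_t|-|Y_t|\ge0$. By (A.2), $E_t|Y_{t+1}|=|Y_t|+l_t+O(z_t)$. Since $Y$ is bounded, $\sum_tEl_t<\infty$. Also $l_t^2\le v_t^2\le Cz_t$. We may thus add $l_t$ to $z_t$, and all earlier bounds, including Lemma A.3, remain valid.

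With this convention, $v_t\le2|Y_t|+z_t$ and $E_t|Y_{t+1}|\le|Y_t|+Cz_t$ at every history. For $s\ge1$ it follows that
$$E_{t+1}v_{t+s}\le2(|Y_t|+|dY_t|)+C\sum_{i=1}^sE_{t+1}z_{t+i}.\tag{C.11}$$

Fix an integer $n$. In the sum in (C.10), the part with $s<n$ and $|\eta_t|\le n$ is at most $n\sum_{s<n}E_tv_{t+s}$. By (C.11) and (C.5), the rest is at most
$$C(n^{-1}+\delta^n)E_t\bigl[(1+\eta_t^2)(|Y_t|+|dY_t|)\bigr]+C\omega_t\le C(n^{-1}+\delta^n)(|Y_t|+v_t)+C\omega_t,$$
with $C$ independent of $n$. Choose $n$ so large that the term in $|Y_t|$ is absorbed by the left side of (C.10).

Let $Z_t=\sum_{s=0}^{n-1}dY_{t+s}$. Its summands are martingale differences, so $E_tv_{t+s}\le2E_t|Z_t|$ for $s<n$. We obtain
$$E_t|Z_t|\ge\kappa(|Y_t|+p_t)-C\omega_t\quad\text{on }\Gamma_t,\qquad Y_{t+n}=Y_t+Z_t+O\Bigl(\sum_{i=1}^nz_{t+i}\Bigr).$$
Apply Lemma B.1 along each residue class modulo $n$, and add the results. Lemma A.3 gives
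$$P(\Gamma_\infty)\sum_{t=t_0}^Tp_t\le CL_T\qquad\text{for all large }T.$$
By (D), $P(\Gamma_\infty)=0$. ∎

### Proof of Corollary 2

In part 1, $\bar u_\infty$ has a negative definite Hessian and hence a unique maximizer. By Step 1, $x_t$ converges to it. If it is interior, then $\mathcal R$ occurs, and it is a critical point of the concave function $u_\infty$. In part 2, the pair $(m(x_\infty),\nabla m(x_\infty))$ determines $(\alpha,\beta)$. ∎

## Appendix D. Proofs of sharpness

### D.1 Proof of Theorem 3

Let $\theta=\pm1$ with equal probabilities, and let $c_0=0$. For $R>\sup_t\sigma_t$ and $\lambda\in(0,1/8]$, take $X=[-R,R]$, $O=(-2R,2R)$, and
$$m(x)=\frac12+\frac{\lambda\theta x}{R},\qquad U(x,y)=\frac{R^2}{\lambda}\Bigl(y-\frac12\Bigr)-\frac{x^2}2 .$$
Then $g(x)=R\theta x-x^2/2$ and $\bar u_t(x)=Y_tx-x^2/2$, where $Y_t=RE_t\theta-c_t$. Since $m\in[1/4,3/4]$, Bayes' rule gives
$$Y_{t+1}=Y_t+Z_t-\tau_t\zeta_t,\qquad E'_tZ_t=0,\qquad|Z_t|\le4\lambda|x_t| .$$
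The constants below do not depend on $R$ or $\lambda$.

Put $\bar p_t^2=\sum_s\delta^sp_{t+s}^2$ and $A=\sum_s\delta^sE_ta_{t+s}^2$. Comparison with choosing zero forever gives $A\le2\sum_s\delta^sE_t[Y_{t+s}a_{t+s}]$. By Cauchy–Schwarz and the orthogonality of martingale increments,
$$A\le4\sum_s\delta^sE_tY_{t+s}^2\le C(Y_t^2+\lambda^2A+\bar p_t^2).$$
For small $\lambda$ this gives $|x_t|\le C(|Y_t|+\bar p_t)$. Decreasing $\lambda$ further gives $|Z_t|\le|Y_t|+\bar p_t$.

Thus $Y_t+Z_t$ can cross zero by at most $\bar p_t$, and so $E_t|Y_{t+1}|\le|Y_t|+C\bar p_t$. Since $Y_0=0$ and $\sum_t\bar p_t\le C\sum_tp_t$,
$$E(|Y_\infty|+|c_\infty|)\le C\sum_tp_t .$$
For large $R$, we have $|Y_\infty|+|c_\infty|<R$ with probability at least $1-\epsilon$. On that event $\mathcal R$ occurs with $x_\infty=Y_\infty$, and $u'_\infty(x_\infty)=R\theta-c_\infty-Y_\infty\ne0$. ∎

### D.2 Proof of Theorem 4

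Part 1 follows from Corollary 2. For part 2, let $w_t=\operatorname{Var}_t\beta$. As in Kaji, Kandori and Yamamoto (2026a, Section 2.1), let $A_t=A_0+t$ be the effective sample size, let $\bar x_t$ be the prior-augmented average action, and put $D_t=x_t-\bar x_t$. Gaussian updating gives
$$\bar x_{t+1}=\bar x_t+\frac{D_t}{A_t+1},\qquad b_{t+1}=b_t+\gamma_tD_tZ_t,\qquad w_t-w_{t+1}=\gamma_t^2D_t^2,\qquad\frac1{w_{t+1}}-\frac1{w_t}\le D_t^2 .$$
Here $Z_t$ is standard normal given $\mathcal F_t$ and $\xi_t$, and $\gamma_t=w_t(1+A_t^{-1}+w_tD_t^2)^{-1/2}$. Since $D_t$ is bounded, $\kappa w_t\le\gamma_t\le w_t$.

Put $h_t=b_t-c_t$ and $Y_t=h_t-\bar x_t$. We show that $\mathcal R\cap\{w_t\to0\}$ is null. In Steps 1 and 2, suppose that $t$ is large, $w_t$ is small and $h_t\in X$. These conditions hold eventually on that event.

**Step 1: the optimal action.** Let $Q=\sum_s\delta^sE_t(h_{t+s}-h_t)^2$, which is finite. Comparison with choosing $h_t$ forever gives
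$$\sum_s\delta^sE_t(a_{t+s}-h_{t+s})^2\le Q .$$
Hence $\sum_s\delta^sE_t(x_{t+s}-h_t)^2\le4Q+Ct^{-2\rho}$. Since $\bar x_{t+s}$ is an average of $\bar x_t$ and the intervening actions,
$$D_{t+s}^2\le2Y_t^2+8\sum_{i=0}^s(x_{t+i}-h_t)^2 .$$
The martingale $h$ has increments $\gamma DZ-\tau\zeta$. Therefore $Q\le Cw_t^2(Y_t^2+Q)+Ct^{-2\rho}$. For small $w_t$ this gives $|a_t-h_t|\le C(w_t|Y_t|+t^{-\rho})$.

We can thus write $D_t=(1+O(w_t))Y_t+O(t^{-\rho})$, and
$$Y_{t+1}=R_tY_t+O\bigl(t^{-\rho}(t^{-1}+w_t|Z_t|)\bigr)-\tau_t\zeta_t,\qquad R_t=1-\iota_t+\gamma_t'Z_t .\tag{D.1}$$
The coefficients $\iota_t\in[0.9/t,\,2/t]$ and $\gamma'_t\in[\kappa w_t,Cw_t]$ are determined by $\mathcal F_t$ and $\xi_t$.

**Step 2: a fractional moment.** Choose $\nu\in(0,1)$ and $\epsilon\in(0,1/4)$ with $\nu(\rho-\epsilon)>1$. Let $k\in[0,1/2]$, and suppose also that $w_t\le t^{-k}$. Put
$$s_t=t^{k-\rho},\qquad f_t(y)=(s_t^2+y^2)^{\nu/2}.$$

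As $b\to0$, we have $E|1+bZ|^\nu=1-\nu(1-\nu)b^2/2+o(b^2)$. So $E_t|R_t|^\nu\le1-0.9\nu/t-\kappa w_t^2$.

The function $j(y)=f_t(y)-|y|^\nu$ is $O(s_t^\nu)$, and so are $yj'(y)$ and $y^2j''(y)$. Expand $j(R_tY_t)$ about $R_t=1$ on $\{|R_t-1|\le1/2\}$, and use boundedness elsewhere. This gives $E_tj(R_tY_t)\le j(Y_t)+Cs_t^\nu t^{-2k}$.

Since $|f_t(y)-f_t(y')|\le|y-y'|^\nu$, the second term of (D.1) raises the expectation of $f_t$ by at most $Ct^{-\nu(\rho+k)}$. The third term is independent and centered, so it raises it by at most $C\tau_t^2s_t^{\nu-2}\le Cs_t^\nu t^{-2k}$. Finally, $s_t^\nu t^{-2k}\le t^{-\nu(\rho+k)}$ and $f_{t+1}\le f_t$. Altogether,
$$E_tf_{t+1}(Y_{t+1})\le\bigl(1-0.9\nu/t-\kappa w_t^2\bigr)f_t(Y_t)+Ct^{-\nu(\rho+k)} .$$
Because $k+\epsilon<0.9$, the process $M_t=t^{\nu(k+\epsilon)}f_t(Y_t)$ satisfies
$$E_tM_{t+1}\le M_t-\kappa w_t^2M_t+Ct^{-\nu(\rho-\epsilon)} .\tag{D.2}$$

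**Step 3: iteration.** Let $\Omega_k$ be the event that $\mathcal R$ occurs, $w_t\to0$, and $w_t\le t^{-k}$ for all large $t$. Start (D.2) at a deterministic date and stop when its conditions first fail. Its last term is summable. Nonnegative supermartingale convergence (Robbins and Siegmund, 1971), with a countable union over starting dates, shows that almost surely on $\Omega_k$ the process $M_t$ is bounded and $\sum_tw_t^2M_t<\infty$. Hence, with path-dependent constants,
$$Y_t=O(t^{-k-\epsilon}),\qquad\sum_tt^{2(k+\epsilon)}w_t^2Y_t^2<\infty .$$
It follows that
$$w_T=\sum_{t\ge T}\gamma_t^2D_t^2=O\bigl(T^{-2(k+\epsilon)}+T^{1-2\rho}\bigr).$$
So $\Omega_k\subseteq\Omega_{\min\{k+\epsilon,1/2\}}$ up to a null set. After finitely many iterations, $\mathcal R\cap\{w_t\to0\}=\Omega_0\subseteq\Omega_{1/2}$ up to a null set.

Almost surely on $\Omega_{1/2}$, we have $Y_t=O(t^{-1/2-\epsilon})$. Then $\sum_tD_t^2<\infty$, so $1/w_t$ is bounded. This contradicts $w_t\to0$.

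Thus $w_\infty>0$ almost surely on $\mathcal R$. The limiting posterior $N(b_\infty,w_\infty)$ of the slope has no atoms, so $b_\infty\ne\beta$ almost surely there. At the interior limit, $u'_\infty(x_\infty)=\beta-b_\infty\ne0$. ∎
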